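\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The optimal modulus of continuity]{The optimal modulus of continuity for unsteady problems with variable exponent and symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaltenbach's existence theorem provides solutions in $C^0([0,T],L^2)$ of abstract parabolic problems with $p(t,x)$-growth in the symmetric gradient, if the exponents are $\log$-H\"older continuous in space and time. We determine which spatial moduli of continuity suffice. The theorem holds for all exponents such that $\log p(t,\cdot)$ has modulus $\omega$ if and only if $\int_0^1r^{(d+2)\omega(r)/2}\,dr/r=\infty$. No regularity in time is needed, and the lower order exponent may be merely measurable. Necessity is shown by a solution which uses local rigid rotations to concentrate its energy at a point. We also prove a version of the theorem under weaker continuity and boundedness assumptions on the operator.
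\end{abstract}

\keywords{Variable exponent, symmetric gradient, Korn's inequality, integration by parts, condition (M), energy concentration}
\subjclass[2020]{35K55, 46E35, 47H05}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subseteq\R^d$, $d\ge2$, and a finite interval $I=(0,T)$, and put $Q_T:=I\times\Omega$. The problems studied here are modelled on the system
\begin{equation}\label{model}
\begin{aligned}
\partial_tu-\dv S(\cdot,\cdot,\eps(u))+b(\cdot,\cdot,u)&=f-\dv F&&\text{in }Q_T,\\
u&=0&&\text{on }I\times\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\eps(u):=\frac12(\nabla u+\nabla u^\top)$. The Carath\'eodory mappings $S$ and $b$ act on symmetric matrices and on vectors, respectively. Their growth is described by two variable exponents $p$ and $m$:
\begin{description}
\item[(S)] $S(t,x,\cdot)$ is monotone, $|S(t,x,A)|\le c|A|^{p(t,x)-1}+\beta_1(t,x)$, and $S(t,x,A):A\ge c^{-1}|A|^{p(t,x)}-\beta_0(t,x)$.
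\item[(B)] $|b(t,x,a)|\le c|a|^{m(t,x)-1}+\beta_2(t,x)$ and $b(t,x,a)\cdot a\ge-c|a|^2-\beta_0(t,x)$.
\end{description}
Here $c\ge1$, $\beta_0\in L^1(Q_T)$, $\beta_1\in L^{p'(\cdot,\cdot)}(Q_T)$ and $\beta_2\in L^{m'(\cdot,\cdot)}(Q_T)$.

Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR} introduced an energy space $\X$ for \eqref{model}. It consists of fields $u\in L^{q(\cdot,\cdot)}$ with $\eps(u)\in L^{p(\cdot,\cdot)}$ and zero boundary values. With $Y:=L^2(\Omega)^d$ and the terminology recalled in Section~\ref{sec:pre}, the main theorem of \cite{K20} reads as follows; see also the monograph \cite{K23}.

\begin{thm}[{\cite[Theorem 8.1]{K20}}]\label{old}
Assume that $\Omega$ is Lipschitz, that $q,p$ are $\log$-H\"older continuous on $Q_T$ with $q^-,p^->1$, and that $L^{q^-}(\Omega)^d\cap W^{1,p^-}_0(\Omega)^d\hookrightarrow Y$. Suppose that $\A:\X\cap L^\infty(I,Y)\to\X^*$ is bounded, satisfies the Bochner condition (M), and is Bochner coercive with respect to $u^*\in\X^*$ and $u_0\in Y$. Then there is $u\in\X\cap C^0(\overline I,Y)$ such that
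\begin{equation}\label{evol}
u'+\A u=u^*\quad\text{in }\X^*,\qquad u(0)=u_0.
\end{equation}
\end{thm}

The regularity of the exponents enters through a formula of integration by parts, which yields both the energy equality and the continuity in time. For the full gradient and $\log$-H\"older exponents, such formulas are due to Diening, N\"agele and R\r{u}\v{z}i\v{c}ka \cite{DNR} and to Alkhutov and Zhikov \cite{AZ14}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} removed the regularity in time for scalar equations. Together with Wo\'znicki \cite{BGSW}, they did the same for incompressible fluids, obtaining weak solutions in $L^\infty(I,Y)$ by means of a local energy equality. All these works assume $\log$-H\"older continuity in space. Scalar equations have weak solutions even for measurable exponents \cite{AZ10}, so one may ask whether Theorem~\ref{old} needs any regularity at all.

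It does, and the purpose of this paper is to find out how much. Let $\omega$ be a modulus in the sense of Definition~\ref{modulus}, and consider the measurable exponents with $|\log p(t,x)-\log p(t,y)|\le\omega(|x-y|)$. We prove that \emph{the conclusion of Theorem~\ref{old} holds for all these exponents if and only if}
\begin{equation}\label{osgood}
\int_0^1r^{\frac{d+2}2\omega(r)}\,\frac{dr}r=\infty .
\end{equation}
For instance, $\omega(r)=a\log\log(1/r)/\log(1/r)$ is admissible precisely when $a\le\frac2{d+2}$.

In the sufficiency part (Theorem~\ref{main}), the exponent $q$ is merely measurable, the embedding into $Y$ is dropped, and $\Omega$ only has to satisfy an exterior density condition. The necessity part (Theorem~\ref{sharp}) uses a continuous exponent and the model operator $S=|A|^{p-2}A$. It rests on a concentration of energy which cannot occur when the full gradient is controlled (Remark~\ref{full}).

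We also improve the assumptions on the operator. The earlier existence theorem \cite[Theorem 7.11]{KR} allows operators that are pseudo-monotone only with respect to the graph norm of the time derivative, but it requires coercivity. In \cite{K20}, coercivity is relaxed at the price of a stronger continuity assumption. Theorem~\ref{graph} shows that this price need not be paid if the a priori bound holds for a slightly larger initial energy. As far as we know, this is new even for constant exponents.

Several ideas are taken from earlier work. An integral condition of the shape \eqref{osgood} was introduced by Zhikov \cite{Zh} for the density of smooth functions in $W^{1,p(\cdot)}$, and we follow him in selecting good levels for a Lipschitz truncation \cite{AF}. As truncation we use the $L^2$-projection onto a convex set of Lipschitz fields, for which the chain rule in time is elementary. Our Korn inequality is proved by splitting $\eps(u)$ into a large and a small part, in the spirit of \cite{CDM}. The counterexample uses laminates of a nearly rigid and a soft phase, a device known from the theory of composites \cite{MC}.

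\smallskip
\textbf{Plan of the paper:} Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:emb} contains the truncation lemma, a Korn inequality and an embedding. They lead to the formula of integration by parts in Section~\ref{sec:ibp}. The existence theorems are proved in Section~\ref{sec:ex}, and the necessity of \eqref{osgood} in Section~\ref{sec:sharp}. Section~\ref{sec:app} returns to \eqref{model}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We assume throughout that, for some $c_\Omega>0$,
\begin{equation}\label{dens}
|B_r(x)\setminus\Omega|\ge c_\Omega r^d\qquad\text{for all }x\in\partial\Omega,\ r>0.
\end{equation}
Every bounded Lipschitz domain has this property. Fields on $\Omega$ are extended by zero. We set
\[
K:=\tfrac{d+2}2,\quad \Y^\infty:=L^\infty(I,Y),\quad \Y^0:=C^0(\overline I,Y),\quad \chi_t:=\chi_{[0,t]},
\]
and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. An \textbf{exponent} is a measurable function $p$ on $Q_T$ whose essential bounds satisfy $1<p^-\le p^+<\infty$. We write $\rho_p(g):=\int_{Q_T}|g|^p$ for the modular and $\|g\|_p$ for the Luxemburg norm; see \cite{DHHR}. The constant $c$ may change from line to line.

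\subsection{Spaces and operators}
Let $q,p$ be exponents. Denote by $X(t)$ the closure of $C_0^\infty(\Omega)^d$ in the norm $\|v\|_{L^{q(t,\cdot)}(\Omega)}+\|\eps(v)\|_{L^{p(t,\cdot)}(\Omega)}$. By Korn's inequality, $X(t)\subseteq W^{1,p^-}_0(\Omega)^d$. Put
\[
\X:=\{u\in L^{q(\cdot,\cdot)}(Q_T)^d\mid\rho_p(\eps(u))<\infty,\ u(t)\in X(t)\text{ for a.e. }t\},
\]
with norm $\|u\|_q+\|\eps(u)\|_p$. This is a separable reflexive Banach space. Its functionals are the maps
\[
\langle\J(f,F),u\rangle:=\int_{Q_T}f\cdot u+F:\eps(u)
\]
with $f\in L^{q'(\cdot,\cdot)}$ and symmetric $F\in L^{p'(\cdot,\cdot)}$. These facts need no continuity of the exponents \cite[Section 3]{K20}. If $\J(f,F)$ vanishes on $C_0^\infty(Q_T)^d$, then $(f(t),F(t))$ annihilates $C_0^\infty(\Omega)^d$, and hence $X(t)$, for a.e.\ $t$. Thus $C_0^\infty(Q_T)^d$ is dense in $\X$.

Let $\W$ be the space of all $u\in\X\cap\Y^\infty$ for which there is a (necessarily unique) $u'\in\X^*$ with
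\[
\langle u',\varphi\rangle=-\int_{Q_T}u\cdot\partial_t\varphi\qquad\text{for all }\varphi\in C_0^\infty(Q_T)^d.
\]
In the setting of Theorem~\ref{old}, the requirement $u\in\Y^\infty$ is automatic \cite[Section 4]{K20}. We identify $u\in\W$ with its weakly continuous representative $\overline I\to Y$. If $u'=\J(f,F)$, then
\begin{equation}\label{weak}
(u(t)-u(s),v)_Y=\int_s^t\!\int_\Omega f\cdot v+F:\nabla v\qquad(0\le s\le t\le T)
\end{equation}
for $v\in C_0^\infty(\Omega)^d$. By weak-$*$ approximation in $W^{1,\infty}$, this extends to all Lipschitz fields $v$ on $\R^d$ that vanish outside $\Omega$.

\begin{defn}[{\cite[Section 6]{K20}}]
Let $\A:\X\cap\Y^\infty\to\X^*$.

(i) $\A$ satisfies the \textbf{Bochner condition (M)} if the implication
\begin{equation}\label{M}
\A u_n\rightharpoonup\xi\text{ in }\X^*,\quad\limsup_{n\to\infty}\langle\A u_n,u_n\rangle\le\langle\xi,u\rangle\quad\Longrightarrow\quad\A u=\xi
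\end{equation}
holds whenever $u_n\to u$ weakly in $\X$ and weakly-$*$ in $\Y^\infty$, and $u_n(t)\rightharpoonup u(t)$ in $Y$ for a.e.\ $t$.

(ii) $\A$ is \textbf{Bochner coercive} with respect to $u^*$ and $u_0$ if, for $E=\frac12\|u_0\|_Y^2$, the functions $u$ with
\begin{equation}\label{energy}
\tfrac12\|u(t)\|_Y^2+\langle\A u-u^*,u\chi_t\rangle\le E\qquad\text{for a.e. }t\in I
\end{equation}
form a bounded subset of $\X\cap\Y^\infty$.
\end{defn}

By Minty's argument, a continuous monotone operator $\X\to\X^*$ satisfies \eqref{M} for every sequence $u_n\rightharpoonup u$ in $\X$.

\subsection{Moduli of continuity}
\begin{defn}\label{modulus}
A \textbf{modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ such that $r\mapsto r^{\omega(r)}$ is non-decreasing on some interval $(0,r_0]$. An exponent $p$ belongs to $\mathcal P^\omega$ if
\[
|\log p(t,x)-\log p(t,y)|\le\omega(|x-y|)\qquad\text{for a.e. }t\in I\text{ and all }x,y\in\Omega.
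\]
\end{defn}

The smallest moduli are the \textbf{logarithmic} ones, which equal $c/\log(1/r)$ near $0$. They satisfy \eqref{osgood} and cover all exponents that are $\log$-H\"older continuous in $x$, uniformly in $t$.

We may assume $r_0<1/e$ and $\omega(r_0)\le\frac12$. On $(0,r_0]$, the function $\omega(r)\log(1/r)$ is non-increasing and $r\log(1/r)$ is increasing. Hence $\omega(r)/r$ is non-increasing there, and $\omega$ is continuous there. Define
\[
w(\lambda):=\lambda^{-\omega(\lambda^{-1/K})}\quad\text{for }\lambda\ge r_0^{-K},\qquad w(\lambda):=w(r_0^{-K})\quad\text{for }0\le\lambda<r_0^{-K}.
\]
Then $w$ is non-increasing and $\lambda^{1/2}w(\lambda)$ is non-decreasing. The substitution $r=\lambda^{-1/K}$ turns \eqref{osgood} into
\begin{equation}\label{osgoodw}
\int_1^\infty w(\lambda)\,\frac{d\lambda}\lambda=\infty.
\end{equation}

\section{Lipschitz truncation and embedding theorems}\label{sec:emb}

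Let $d_\Omega:=\operatorname{dist}(\cdot,\R^d\setminus\Omega)$. For $u\in Y$ and $x\in\Omega$ we use the following variant of Calder\'on's maximal function \cite{Cal}:
\[
Nu(x):=\frac{|u(x)|}{d_\Omega(x)}+\sup_{r>0}\frac1r\fint_{B_r(x)}|u(y)-u(x)|\,dy.
\]
For $\lambda,k>0$, let $\mathcal K_{\lambda,k}$ be the set of $\lambda$-Lipschitz fields $v:\R^d\to\R^d$ with $|v|\le k$ that vanish outside $\Omega$. It is closed and convex in $Y$. Let $P_{\lambda,k}:Y\to\mathcal K_{\lambda,k}$ and $\pi_k:\R^d\to\overline{B_k(0)}$ be the nearest point projections.

\begin{lem}\label{trunc}
There is $c_0=c_0(d)\in(0,\frac12]$ such that $P_{\lambda,k}u(x)=\pi_k(u(x))$ whenever $u\in Y$, $x\in\Omega$ and $Nu(x)\le c_0\lambda$.
\end{lem}

\begin{proof}
Let $Nu(x)\le\lambda/2$ and $v:=P_{\lambda,k}u$. Put $z_0(y):=u(x)d_\Omega(y)/d_\Omega(x)$ and $z:=\pi_k\circ z_0$. Then $z\in\mathcal K_{\lambda/2,k}$, $z(x)=\pi_k(u(x))$, and
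\begin{equation}\label{osc}
\fint_{B_r(x)}|u-z_0|\le r\,Nu(x)\qquad\text{for all }r>0.
\end{equation}
The function $g:=|v-z|$ is bounded and $\frac32\lambda$-Lipschitz. It suffices to show that $g(x)>0$ implies $Nu(x)\ge c(d)\lambda$.

Let $l:=d+3$ and $\theta:=\lambda/(2l)$. Choose a maximum point $y_0$ of $g(y)-\theta|y-x|$, and put $\rho:=g(y_0)/\theta$. Since the maximum is positive,
\[
|y_0-x|<\rho,\qquad g(y)\le\theta(\rho+|y-x|)\quad\text{for all }y.
\]
Hence the weight $\phi(y):=(1+|y-x|/\rho)^{-l}$ satisfies $g|\nabla\phi|\le\lambda\phi/2$. The gradient of $\tilde v:=(1-\phi)v+\phi z$ therefore has operator norm at most $(1-\phi)\lambda+\phi\lambda/2+g|\nabla\phi|\le\lambda$. Thus $\tilde v\in\mathcal K_{\lambda,k}$, and so $(u-v,v-\tilde v)_Y\ge0$. Moreover, $(z_0-z)\cdot(v-z)\le0$ pointwise, because $|v|\le k$. These two inequalities give
\[
\int\phi g^2\le\int\phi\,(u-z)\cdot(v-z)\le\int\phi g\,|u-z_0|.
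\]
On the ball of radius $\rho/(6l)$ around $y_0$ we have $g\ge\theta\rho/2$ and $\phi\ge3^{-l}$. So the left-hand side is at least $c^{-1}\lambda^2\rho^{d+2}$. Since $\phi g\le\theta\rho(1+|y-x|/\rho)^{-d-2}$, \eqref{osc} bounds the right-hand side by
\[
c\lambda\rho\sum_{j\ge0}2^{-j(d+2)}(2^j\rho)^{d+1}Nu(x)\le c\lambda\rho^{d+2}Nu(x).\qedhere
\]
\end{proof}

Next we control $Nu$ by the symmetric gradient. An $L^2$-bound allows gradients of size $\lambda$ only on scales below $\lambda^{-1/K}$. The oscillation of $p$ on these scales costs the factor $w(\lambda)$.

\begin{prop}[Korn's inequality with loss]\label{korn}
Let $\omega$ be a modulus, $p\in\mathcal P^\omega$ and $L>0$. There is $c>0$ such that every $u\in\X\cap\Y^\infty$ with $\|u\|_{\Y^\infty}\le L$ satisfies $Nu<\infty$ a.e.\ and
\[
\rho_p\big(w(Nu)\,Nu\big)\le c\big(1+\rho_p(\eps(u))\big),
\]
where $N$ acts in the space variable.
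\end{prop}

\begin{proof}
We work on a fixed time slice and omit $t$. All constants are independent of $t$. Write $e:=\eps(u)$ and $M_rg(x):=\sup_{s\le r}\fint_{B_s(x)}|g|$.

\textbf{Step 1:} For a.e.\ $x\in\Omega$ and all $r>0$,
\begin{equation}\label{N1}
Nu(x)\le cM_r(\nabla u)(x)+cLr^{-K}.
\end{equation}
Indeed, Poincar\'e's inequality and a telescoping sum give $\fint_{B_s(x)}|u-u(x)|\le csM_r(\nabla u)(x)$ for $s\le r$. For $s\ge r$ we have $\fint_{B_s(x)}|u|\le cLr^{-d/2}$. Together these show that $|u(x)|/r$ is bounded by the right-hand side of \eqref{N1}. This takes care of the radii $s\ge r$, and of $|u(x)|/d_\Omega(x)$ if $2d_\Omega(x)\ge r$. If $s:=2d_\Omega(x)<r$, then $u$ vanishes on a fixed proportion of $B_s(x)$ by \eqref{dens}. As in \cite{Haj}, it follows that $|u(x)|\le c\fint_{B_s(x)}|u-u(x)|\le csM_r(\nabla u)(x)$.

\textbf{Step 2:} Let $\eta_r$ be a standard radial mollifier supported in $B_r(0)$, and let $\Gamma$ be the fundamental solution of $\Delta$. By the mean value property, $\Gamma_r:=\Gamma-\eta_r*\Gamma$ vanishes outside $B_r(0)$. Since $\Delta u=2\dv e-\nabla\operatorname{tr}e$, we have
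\[
\nabla u=\nabla(\eta_r*u)+T_re,\qquad T_re:=\nabla\big(\Gamma_r*(2\dv e-\nabla\operatorname{tr}e)\big).
\]
The operator $T_r$ is a combination of second order Riesz transforms, composed with $\mathrm{id}-\eta_r*$. It is therefore bounded on $L^s(\R^d)$ for $1<s<\infty$, uniformly in $r$. As $|\nabla(\eta_r*u)|\le cLr^{-K}$, \eqref{N1} yields
\[
Nu\le cM_r(T_re)+c_1Lr^{-K}.
\]

\textbf{Step 3:} Fix $A\ge1$ with $c_1LA^{-K}\le\frac12$, and fix $1<a<p^-$ and $b>p^+$. Given $\lambda\ge1$, put $r:=A\lambda^{-1/K}$ and tile $\R^d$ by cubes $Q$ of side $r$. On $Q$, the function $M_r(T_re)$ depends only on the values of $e$ in $5Q$. Split $e\chi_{5Q}$ at height $\lambda$, and use the boundedness of $M_rT_r$ on $L^a$ for the large part and on $L^b$ for the small part. This gives
\begin{equation}\label{level}
|\{x\in Q\cap\Omega\mid Nu(x)>\lambda\}|\le c\int_{5Q\cap\Omega}\min\{(|e|/\lambda)^a,(|e|/\lambda)^b\}\,dy.
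\end{equation}
Let $\bar r:=5\sqrt d\,r$, and choose $\lambda_1\ge1$ such that $\bar r\le r_0$ for $\lambda\ge\lambda_1$. For such $\lambda$, Definition~\ref{modulus} gives $w(\lambda)\le\bar r^{K\omega(\bar r)}\le c\lambda^{-\omega(\bar r)}$. It also gives $p(y)\ge(1-\omega(\bar r))p(x)$ for $x,y\in5Q\cap\Omega$. Hence
\[
(\lambda w(\lambda))^{p(x)}\le c\lambda^{p(y)}\qquad\text{for }x,y\in5Q\cap\Omega.
\]
We combine this with \eqref{level} and sum over $Q$:
\[
\int_{\{\lambda<Nu\le2\lambda\}}(w(Nu)Nu)^{p(x)}dx\le c\int_\Omega\lambda^{p(y)}\min\{(|e|/\lambda)^a,(|e|/\lambda)^b\}\,dy.
\]
Summed over $\lambda=2^j\lambda_1$, $j\ge0$, the last integrand is at most $c|e(y)|^{p(y)}$, by two geometric series. The set $\{Nu\le\lambda_1\}$ contributes a constant, and $Nu<\infty$ a.e.\ by \eqref{N1}. Integration over $I$ completes the proof.
\end{proof}

\begin{cor}\label{embed}
Let $\omega$ be a modulus, $p\in\mathcal P^\omega$ and $m_\delta:=\max\{2,\frac{d+2}dp\}-\delta$. If $\delta\in(0,1)$, or if $\delta=0$ and $\omega$ is logarithmic, then
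\[
\|u\|_{m_\delta}\le c\big(\|\eps(u)\|_p+\|u\|_{\Y^\infty}\big)\qquad\text{for all }u\in\X\cap\Y^\infty.
\]
\end{cor}

\begin{proof}
By homogeneity, we may assume that the bracket equals $1$. Then $|u|\le rNu+cr^{-d/2}$ for every $r>0$, so that $|u|^{(d+2)/d}\le cNu$. For every $\eta>0$ we have $w(\lambda)\ge c_\eta\lambda^{-\eta}$ on $[1,\infty)$ with some $c_\eta>0$, and $\eta=0$ is allowed if $\omega$ is logarithmic. Now apply Proposition~\ref{korn}.
\end{proof}

\section{Formula of integration by parts}\label{sec:ibp}

\begin{prop}\label{ibp}
Let $q$ be any exponent, and let $p\in\mathcal P^\omega$ for a modulus satisfying \eqref{osgood}. Then $\W\subseteq\Y^0$, and for all $u,v\in\W$ and $t\in\overline I$,
\[
\langle u',v\chi_t\rangle+\langle v',u\chi_t\rangle=(u(t),v(t))_Y-(u(0),v(0))_Y.
\]
\end{prop}

\begin{proof}
By polarization, it suffices to prove the formula for $v=u$. It then shows that $\|u(\cdot)\|_Y$ is continuous, and together with weak continuity this gives $u\in\Y^0$. Write $u'=\J(f,F)$ and put $\gamma:=1/(2q^+)$. For $\lambda\ge1$, let
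\[
\Phi_\lambda(y):=\max_{z\in\mathcal K_{\lambda,\lambda^\gamma}}\big[(y,z)_Y-\tfrac12\|z\|_Y^2\big],\qquad v_\lambda(t):=P_{\lambda,\lambda^\gamma}u(t).
\]
For $y=u(t)$ the maximum is attained at $v_\lambda(t)$. The sets $\mathcal K_{\lambda,\lambda^\gamma}$ increase to a dense subset of $Y$. Hence $\Phi_\lambda(y)\to\frac12\|y\|_Y^2$ as $\lambda\to\infty$, for every $y\in Y$.

\textbf{1. Chain rule:} For all $s,t\in\overline I$,
\[
(u(t)-u(s),v_\lambda(s))_Y\le\Phi_\lambda(u(t))-\Phi_\lambda(u(s))\le(u(t)-u(s),v_\lambda(t))_Y.
\]
By \eqref{weak}, $\Phi_\lambda\circ u$ is therefore absolutely continuous. The left inequality says that $t\mapsto\Phi_\lambda(u(t))-(u(t),v_\lambda(s))_Y$ is minimal at $t=s$. Almost every $s$ is a point of differentiability of $\Phi_\lambda\circ u$ and a Lebesgue point of $(f,F)$ as a map into $L^1(\Omega)$. We differentiate at such points and integrate, which gives
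\begin{equation}\label{chain}
\Phi_\lambda(u(t))-\Phi_\lambda(u(0))=\int_0^t\!\int_\Omega f\cdot v_\lambda+F:\nabla v_\lambda\qquad\text{for all }t\in\overline I.
\end{equation}

\textbf{2. The lower order term:} We split $Q_T$ into the sets
\[
A_\lambda:=\{Nu\le c_0\lambda,\ |u|\le\lambda^\gamma\},\quad B_\lambda:=\{Nu\le c_0\lambda,\ |u|>\lambda^\gamma\},\quad C_\lambda:=\{Nu>c_0\lambda\}.
\]
The sets $A_\lambda$ increase to $Q_T$, up to a null set. By Lemma~\ref{trunc}, $v_\lambda=u$ on $A_\lambda$ and $v_\lambda=\lambda^\gamma u/|u|$ on $B_\lambda$. On $C_\lambda$ we have $|v_\lambda|\le\lambda^\gamma\le c(Nu)^\gamma$. So $v_\lambda\to u$ a.e., and $|v_\lambda|\le|u|+c(Nu)^\gamma$.

Since $\lambda w(\lambda)\ge w(1)\lambda^{1/2}$ for $\lambda\ge1$, Proposition~\ref{korn} gives $(Nu)^{1/2}\in L^1(Q_T)$. That is, $(Nu)^\gamma\in L^{q^+}(Q_T)$. By dominated convergence, $f\cdot v_\lambda\to f\cdot u$ in $L^1(Q_T)$.

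\textbf{3. The principal term:} As $F$ is symmetric, $\chi_{A_\lambda}F:\nabla v_\lambda=\chi_{A_\lambda}F:\eps(u)$, and this tends to $F:\eps(u)$ in $L^1(Q_T)$. Sobolev functions are a.e.\ differentiable in the $L^1$-sense, so $|\nabla u|\le cNu$ a.e. Hence the integral of $|F||\nabla v_\lambda|$ over $B_\lambda\cup C_\lambda$ is at most $cR(\lambda)$, where
\[
R(\lambda):=\int_{Q_T}|F|\Big(\frac{\lambda^\gamma}{|u|}\,Nu\,\chi_{B_\lambda}+\lambda\chi_{C_\lambda}\Big).
\]
On $B_\lambda$ we have $w(\lambda)\le w(Nu)$. So, at almost every point,
\[
\int_1^\infty\frac{\lambda^\gamma}{|u|}Nu\,\chi_{B_\lambda}\,w(\lambda)\frac{d\lambda}\lambda\le\frac1\gamma\,w(Nu)Nu.
\]
The two monotonicity properties of $w$ give
\[
\int_1^\infty\lambda\chi_{C_\lambda}w(\lambda)\frac{d\lambda}\lambda\le\int_0^{Nu/c_0}w(\lambda)\,d\lambda\le\frac2{c_0}\,w(Nu)Nu.
\]
By Tonelli's theorem, H\"older's inequality and Proposition~\ref{korn},
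\[
\int_1^\infty R(\lambda)w(\lambda)\frac{d\lambda}\lambda\le c\|F\|_{p'}\|w(Nu)Nu\|_p<\infty.
\]
In view of \eqref{osgoodw}, $R(\lambda_j)\to0$ for some sequence $\lambda_j\to\infty$. Along this sequence, \eqref{chain} becomes $\frac12\|u(t)\|_Y^2-\frac12\|u(0)\|_Y^2=\langle u',u\chi_t\rangle$.
\end{proof}

Under the assumptions of Proposition~\ref{ibp}, the norm
\[
\|u\|_\W:=\|u\|_\X+\|u'\|_{\X^*}+\|u(0)\|_Y
\]
controls $\|u\|_{\Y^0}$. Consequently, $\W$ is isometric to a closed subspace of $\X\times\X^*\times Y$, and it is reflexive.

\section{Existence theorems}\label{sec:ex}

\begin{thm}[Main theorem]\label{main}
Let $\Omega$ satisfy \eqref{dens}, let $q$ be any exponent, and let $p\in\mathcal P^\omega$ for a modulus satisfying \eqref{osgood}. Suppose that $\A:\X\cap\Y^\infty\to\X^*$ is bounded, satisfies the Bochner condition (M), and is Bochner coercive with respect to $u^*\in\X^*$ and $u_0\in Y$. Then \eqref{evol} has a solution $u\in\W\subseteq\Y^0$. Every solution in $\W$ satisfies
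\[
\tfrac12\|u(t)\|_Y^2+\langle\A u-u^*,u\chi_t\rangle=\tfrac12\|u_0\|_Y^2\qquad\text{for all }t\in\overline I.
\]
\end{thm}

In the second version, the operator is defined only on $\W$, and \eqref{M} is required only for sequences with bounded time derivatives.

\begin{thm}\label{graph}
Let $\Omega,q,p$ be as in Theorem~\ref{main}, $u^*\in\X^*$ and $u_0\in Y$. Let $\A:\W\to\X^*$ be a bounded operator with the following properties:
\begin{description}
\item[(A.1)] \eqref{M} holds whenever $u_n\rightharpoonup u$ in $\W$.
\item[(A.2)] There are $E>\frac12\|u_0\|_Y^2$, $M>0$ and $\theta\in[0,1)$ such that every $u\in\W$ with \eqref{energy} satisfies $\|u\|_\X\le M$ and $\|\A u\|_{\X^*}\le M+\theta\|u'\|_{\X^*}$.
\end{description}
Then \eqref{evol} has a solution $u\in\W\subseteq\Y^0$.
\end{thm}

The Bochner condition (M) implies (A.1). Condition (A.2) holds with $\theta=0$ if $\A$ is bounded on $\X\cap\Y^\infty$ and Bochner coercive with respect to $u^*$ and some initial value of larger norm than $u_0$. It also holds if $\A$ is coercive and $\|\A u\|_{\X^*}\le\psi(\|u\|_\X,\|u(0)\|_Y)+\theta\|u'\|_{\X^*}$ with $\psi$ locally bounded: use \eqref{energy} at $t=0$ and $t=T$. Thus Theorem~\ref{graph} contains \cite[Theorem 7.11]{KR}.

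\begin{proof}[Proof (of Theorem~\ref{main})]
The energy equality follows from Proposition~\ref{ibp}. For existence we follow the Galerkin argument of \cite{K20}. Replacing $\A$ by $\A-u^*$, we assume $u^*=0$.

\textbf{1. Galerkin solutions:} Choose an orthonormal basis $(e_i)$ of $Y$ whose span is a $C^1$-dense subspace of $C_0^\infty(\Omega)^d$. On $C^0(\overline I,\operatorname{span}\{e_1,\dots,e_n\})$ define
\[
(\mathcal Tu)(t):=\sum_{i\le n}\big[(u_0,e_i)_Y-\langle\A u,e_i\chi_t\rangle\big]e_i.
\]
Since $\A$ is bounded and $t\mapsto e_i\chi_t\in\X$ is continuous, $\mathcal T$ maps bounded sets to bounded equicontinuous sets. If $u_j\to u$ uniformly, then $\A u_j\rightharpoonup\A u$ by boundedness and \eqref{M}. So $\mathcal T$ is compact and continuous. If $u=\tau\mathcal Tu$ with $\tau\in(0,1]$, then $u$ is absolutely continuous and
\begin{equation}\label{gal}
\tfrac12\|u(t)\|_Y^2+\tau\langle\A u,u\chi_t\rangle\le\tfrac{\tau^2}2\|u_0\|_Y^2\qquad\text{for all }t\in\overline I.
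\end{equation}
Division by $\tau$ gives \eqref{energy}. Hence $u$ is bounded in $\X\cap\Y^\infty$, independently of $\tau$ and $n$. Schaefer's theorem provides a fixed point $u_n$ of $\mathcal T$.

\textbf{2. Passage to the limit:} Along a subsequence, $u_n\to u$ weakly in $\X$ and weakly-$*$ in $\Y^\infty$, and $\A u_n\rightharpoonup\xi$. For all $t$ and $i$, we have $(u_n(t),e_i)_Y\to(u_0,e_i)_Y-\langle\xi,e_i\chi_t\rangle$. So $u_n(t)$ converges weakly in $Y$ for every $t$, the limit is a representative of $u$, and
\[
(u(t),v)_Y=(u_0,v)_Y-\langle\xi,v\chi_t\rangle\qquad\text{for all }v\in C_0^\infty(\Omega)^d.
\]
Thus $u\in\W$, $u'=-\xi$ and $u(0)=u_0$. By \eqref{gal} and Proposition~\ref{ibp},
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\langle\A u_n,u_n\rangle\le\tfrac12\|u_0\|_Y^2-\tfrac12\|u(T)\|_Y^2=\langle\xi,u\rangle.
\end{equation}
Now \eqref{M} gives $\A u=\xi$.
\end{proof}

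Galerkin solutions need not be bounded in $\W$, so Theorem~\ref{graph} requires another approximation. We use Ky Fan's inequality \cite{Fan} in the following form. Let $\mathcal C$ be a non-empty compact convex subset of a normed space, and let $\Psi:\mathcal C\times\mathcal C\to\R$ be continuous and affine in its second argument. Then some $\pi\in\mathcal C$ satisfies $\Psi(\pi,\tilde\pi)\le\Psi(\pi,\pi)$ for all $\tilde\pi\in\mathcal C$.

\begin{proof}[Proof (of Theorem~\ref{graph})]
\textbf{0. Reductions:} Enlarging $M$, we assume $u^*=0$. We give $\X$ the norm $(\|u\|_q^s+\|\eps(u)\|_p^s)^{1/s}$, with $s>1$ so close to $1$ that (A.2) persists with new constants $M$ and $\theta<1$. The Luxemburg norms are uniformly convex \cite[Section 3.4]{DHHR}. They are $C^1$ away from $0$, by the implicit function theorem applied to the modular. Hence the new norm is uniformly convex, and its duality map $J:\X\to\X^*$ is continuous and strictly monotone. Moreover, $\langle Ju,u\chi_t\rangle\ge0$, because $\|u+\eta u\chi_t\|\ge\|u\|$ for $\eta>0$.

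Fix $R>M+\frac{4M}{1-\theta}+\|u_0\|_Y$ and finite-dimensional subspaces $Z_1\subseteq Z_2\subseteq\dots$ with dense union in $\X$. Let $\mathcal C_n$ be the set of all $\pi=(\tau,\phi,z)$ such that $\tau\in[0,1]$, $\phi:I\to[1,n+1]$ is non-increasing, and $z\in Z_n$ with $\|z\|\le n$. This set is compact and convex in $\R\times L^1(I)\times Z_n$.

\textbf{1. An auxiliary problem:} We claim that for each $\pi\in\mathcal C_n$ the problem
\begin{equation}\label{aux}
u'+Jh=0,\qquad h=\phi u+z,\qquad u(0)=\tau u_0
\end{equation}
has a unique solution $u\in\W$, and that it depends continuously on $\pi$. Since $\phi$ is a superposition of the functions $\chi_t$ with non-negative weights, Proposition~\ref{ibp} gives
\begin{equation}\label{mon}
\langle v',\phi v\rangle\ge-\tfrac{n+1}2\|v(0)\|_Y^2\qquad\text{for all }v\in\W.
\end{equation}
So the operator $L:\phi u+z\mapsto u'$, defined for $u\in\W$ with $u(0)=\tau u_0$, is monotone.

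Let $J_0h:=\J(|h|^{q-2}h,|\eps(h)|^{p-2}\eps(h))$. The operator $u\mapsto J_0(\phi u+z)$ is bounded, continuous and monotone. By Young's inequality, it is Bochner coercive for all data. Hence $L+J_0$ is onto, by Theorem~\ref{main}. As $J_0$ is strictly monotone, $L$ is maximal monotone. Therefore $L+J$ is onto \cite{Roc}, and it is injective by strict monotonicity.

Now let $\pi_j\to\pi$, with corresponding solutions $u_j,h_j$. We have $\phi_j(u_j-u)=h_j-h-r_j$, where $r_j:=(\phi_j-\phi)u+z_j-z\to0$ in $\X$. By \eqref{mon},
\[
\langle Jh_j-Jh,h_j-h-r_j\rangle\le\tfrac{n+1}2|\tau_j-\tau|^2\|u_0\|_Y^2.
\]
So $(h_j)$ is bounded, and $h_j\to h$ by uniform convexity. Thus $u_j\to u$ in $\W$. By (A.1) and boundedness, also $\A u_j\rightharpoonup\A u$.

\textbf{2. Choice of the parameter:} With $u,h$ from \eqref{aux} and $g:=\tau\A u+(1-\tau)Ju$, put
\[
\Psi(\pi,\tilde\pi):=\tilde\tau(R-\|u\|_\W)+\langle u'+g,\tilde\phi u+\tilde z\rangle.
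\]
By Step 1, Ky Fan's inequality applies. We denote the resulting objects by $\tau_n,u_n,h_n,g_n$. Varying $\tilde\tau$, we see that $\tau_n=1$ if $\|u_n\|_\W<R$, and that $\tau_n=0$ if $\|u_n\|_\W>R$. Varying $\tilde\phi$ and $\tilde z$, we get
\begin{equation}\label{fan}
\langle u_n'+g_n,(\tilde\phi-1)u_n+\tilde z\rangle\le\langle g_n-Jh_n,h_n-u_n\rangle.
\end{equation}
In particular,
\begin{equation}\label{fan0}
\langle Jh_n-g_n,h_n-u_n\rangle\le0.
\end{equation}
Suppose that $\tau_n=0$. Then \eqref{fan0} gives $h_n=u_n$, and testing \eqref{aux} with $u_n$ gives $u_n=0$. This forces $\tau_n=1$, a contradiction. Hence $\tau_n>0$ and $\|u_n\|_\W\le R$.

It follows that the right-hand side of \eqref{fan} is bounded independently of $n$. We insert first $\tilde\phi=1$, and then $\tilde\phi=1+n\chi_t$ and $\tilde z=0$. This yields, for all $z\in Z_n$ and $t\in\overline I$,
\begin{gather}
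|\langle u_n'+g_n,z\rangle|\le\tfrac cn\|z\|,\label{app1}\\
\tfrac12\|u_n(t)\|_Y^2+\tau_n\langle\A u_n,u_n\chi_t\rangle+(1-\tau_n)\langle Ju_n,u_n\chi_t\rangle\le\tfrac{\tau_n^2}2\|u_0\|_Y^2+\tfrac cn.\label{app2}
\end{gather}

\textbf{3. Passage to the limit:} Suppose that $\tau_n\to0$ along a subsequence. Then \eqref{app2} with $t=T$ gives $u_n\to0$ in $\X$. So $g_n\to0$, and $h_n\to0$ by \eqref{fan0}. Thus $\|u_n\|_\W\to0$, which forces $\tau_n=1$. This contradiction shows that $\inf_n\tau_n>0$.

Dividing \eqref{app2} by $\tau_n$, we see that $u_n$ satisfies \eqref{energy} for large $n$. By (A.2), $\|u_n\|\le M$ and $\|g_n\|\le M+\theta\|h_n\|$. Then \eqref{fan0} gives $(1-\theta)\|h_n\|^2\le3M\|h_n\|+M^2$, so that $\|u_n'\|=\|h_n\|\le\frac{4M}{1-\theta}$. Hence $\|u_n\|_\W<R$, $\tau_n=1$ and $g_n=\A u_n$ for large $n$.

A subsequence converges weakly in $\W$ to some $u$ with $u(0)=u_0$. By \eqref{app1}, $\A u_n\rightharpoonup\xi:=-u'$. By \eqref{app2}, inequality \eqref{limsup} holds. Now (A.1) gives $\A u=-u'$.
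\end{proof}

\section{Optimality of the integral condition}\label{sec:sharp}

In this section $q=2$ and $\mathcal Su:=\J(0,|\eps(u)|^{p-2}\eps(u))$. This operator is bounded, continuous and monotone. By Young's inequality, it is Bochner coercive with respect to every $\J(0,F)$ and every $u_0$. So it meets all requirements on the operator in Theorems~\ref{old} and~\ref{main}.

\begin{thm}\label{sharp}
Let $\omega$ be a modulus for which \eqref{osgood} fails, and let $p_0>1$ satisfy $p_0\ge\frac{2d}{d+2}$. Then there are $p\in\mathcal P^\omega\cap C^0(\overline{Q_T})$ with $p^-=p_0$, a symmetric $F_0\in L^{p'(\cdot,\cdot)}(Q_T)^{d\times d}$ and $u_0\in C_0^\infty(\Omega)^d$ such that the problem
\[
u'+\mathcal Su=\J(0,F_0),\qquad u(0)=u_0
\]
has no solution in $\W\cap\Y^0$.
\end{thm}

The operator $\mathcal LU:=\frac d2U+(y\cdot\nabla)U$ generates the dilations that preserve the $L^2$-norm. We first find a profile $U$ and a stress $\Sigma$ with $\dv\Sigma=\mathcal LU$ and $\Sigma:\eps(U)=0$ pointwise. Thus $\Sigma$ shrinks $U$ without doing any work. We then separate stress and strain by lamination, and raise the exponent where the stress acts.

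A field is called \textbf{equivariant} if it is preserved by the natural action of all reflections $y_i\mapsto-y_i$. An equivariant vector field $g\in C_0^\infty(\R^d)^d$ satisfies $\int g_i=0$, and $\int y_jg_i=0$ for $j\ne i$. So it is orthogonal to all rigid motions.

\begin{lem}\label{profile}
There are $U\in C_0^\infty(\R^d)^d\setminus\{0\}$ and symmetric matrix fields $\Sigma_0,\Sigma_1,\Sigma_2$ of class $C_0^\infty(\R^d)$ such that
\[
\mathcal LU=\dv(\Sigma_0+\Sigma_1+\Sigma_2),\qquad\supp\Sigma_0\cap\supp\eps(U)=\emptyset.
\]
Moreover, for $i=1,2$ there are an open set $O_i\supseteq\supp\Sigma_i$, a smooth map $s_i:O_i\to\R/2\pi\mathbb Z$ without critical points, and $a_i\in C_0^\infty(O_i)^d$ such that
\[
\eps(U)=a_i\odot\nabla s_i,\qquad\Sigma_i\nabla s_i=0.
\]
The objects $U$ and $\Sigma_i,s_i,a_i$, $i=1,2$, are equivariant.
\end{lem}

\begin{proof}
\textbf{1. Coordinates:} Let $R(y):=(-y_2,y_1-d-2,0,\dots,0)$. This is a rigid rotation whose axis $\{R=0\}$ passes through $y_*:=(d+2)e_1$. Let $r=|R|$ and $\theta$ be polar coordinates around the axis, so that $R=r^2\nabla\theta$. Let $(\varrho,\vartheta)$ be the polar coordinates of the point $(y_1-d-1,y_2)$. Near $y_*$, put
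\[
z(y):=\big(\tfrac12(\varrho^2-1),\vartheta,y_3,\dots,y_d\big).
\]
This map preserves volume, $z(y_*)=0$, and $Dz=\mathrm{Id}$ on the axis. For $V(y):=r^2y$, a direct computation gives
\[
\dv V=(d+2)(\varrho^2-1)=2(d+2)z_1.
\]
Let $\Theta:=(Dz)^{-1}(-z_2,z_1,0,\dots,0)$. Then $\dv\Theta=0$, $\Theta\cdot\nabla z_2=z_1$ and $\Theta=R+O(r^2)$. Fix a ball $B$ around $y_*$, of radius at most $\frac12$, on which $z$ is a diffeomorphism and $\Theta\cdot R>0$ off the axis. The field $Z:=2(d+2)z_2\Theta$ satisfies $\dv Z=\dv V$. By Poincar\'e's lemma, $(V-Z)_i=\sum_j\partial_j\Psi_{ji}$ on $B$ for a smooth skew-symmetric $\Psi$.

\textbf{2. The profile:} For $y\in B$, let $s(y)$ be the distance of $z(y)$ from the circle of radius $5\delta$ around $0$ in the $(z_1,z_2)$-plane. For small $\delta$, the set $\{s\le4\delta\}$ is compact in $B$ and does not meet the axis. On $O_1:=\{0<s<4\delta\}$ the function $s$ is smooth, $\nabla s\ne0$ and $\Theta\cdot\nabla s=0$.

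Take a smooth function $H$ with $H=1$ on $[0,2\delta]$ and $H=0$ on $[3\delta,\infty)$. Put $h:=H(s)\in C_0^\infty(B)$ and $U:=hR$. Then
\[
\eps(U)=\nabla h\odot R=(H'(s)R)\odot\nabla s=(r^2\nabla h)\odot\nabla\theta.
\]
Accordingly, we set $s_1:=s$, $a_1:=H'(s)R$, $s_2:=\theta$, $a_2:=r^2\nabla h$ and $O_2:=2B\setminus\{R=0\}$.

\textbf{3. The stress:} Put $\Phi:=\Psi\nabla h+\frac12hZ$. Then $\Phi\cdot\nabla s=0$ on $O_1$. Since $Z\cdot\nabla h=0$,
\[
\dv\Phi=V\cdot\nabla h+\tfrac12h\dv V=R\cdot\mathcal LU.
\]
With $A:=\Theta/(\Theta\cdot R)$, define
\[
S_1:=\Phi\otimes A+A\otimes\Phi-(\Phi\cdot R)A\otimes A.
\]
This field is smooth and supported in $\{s\le3\delta\}$. It satisfies $S_1R=\Phi$, and $S_1\nabla s=0$ on $O_1$. As $\eps(R)=0$, we get $R\cdot\dv S_1=\dv\Phi$. Hence $g:=\mathcal LU-\dv S_1$ is pointwise orthogonal to $R$, that is, $g=g_re_r+\sum_{j\ge3}g_je_j$ with $e_r:=\nabla r$. Integrating along coordinate lines, we define
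\[
S_2:=\Big(\frac1r\int_0^rr'g_r\,dr'\Big)e_r\otimes e_r+\sum_{j\ge3}\Big(\int_{-\infty}^{y_j}g_j\,dy_j'\Big)e_j\otimes e_j.
\]
This field is smooth and vanishes near the axis. It satisfies $\dv S_2=g$ and $S_2\nabla\theta=0$.

Let $\Sigma_1:=\zeta_1(s)S_1$, where $\zeta_1$ is smooth, vanishes near $0$ and equals $1$ on $[\delta,\infty)$. Let $\Sigma_2:=\zeta_2S_2$, where $\zeta_2\in C_0^\infty(2B)$ equals $1$ near $\overline B$. Then
\[
\mathcal LU=\dv(\Sigma_1+\Sigma_2)+\dv(S_1-\Sigma_1)+\tilde g,\qquad\tilde g\in C_0^\infty(2B\setminus\overline B)^d,
\]
and the support of $S_1-\Sigma_1$ does not meet that of $\eps(U)$.

\textbf{4. Symmetrization:} The operator $\mathcal L$ commutes with orthogonal maps. Rotate the whole configuration about the origin so that $2B$ lies in the open positive orthant, and extend it to the other orthants by reflection. Now $\tilde g$ is equivariant. It is supported in the complement $O$ of the $2^d$ copies of $\overline B$, which is open and connected.

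A function in $C_0^\infty(O)$ with integral zero is the divergence of a field in $C_0^\infty(O)$. So, with summation over repeated indices, $\tilde g_i=\partial_jC_{ij}$. Since $\int C_{ij}=-\int y_j\tilde g_i=0$ for $i\ne j$, also $C_{ij}-C_{ji}=\partial_kD_{ijk}$ with $D_{ijk}=-D_{jik}$. Here $C$ and $D$ are of class $C_0^\infty(O)$. The matrix field
\[
C_{ij}-\tfrac12\partial_k(D_{ijk}-D_{ikj}-D_{jki})
\]
is symmetric and has divergence $\tilde g$. Adding it to $S_1-\Sigma_1$, we obtain $\Sigma_0$.
\end{proof}

Let $B_0$ be a ball around the origin that contains the supports of all these fields.

\begin{lem}\label{laminate}
There is $c>0$ with the following property. For every $n\in\mathbb N$ there are a vector field $U_n$, symmetric matrix fields $F_n,E_n$ and a function $\Xi_n$ with values in $[0,1]$, all defined for $(\sigma,y)\in[0,2\pi]\times\R^d$, such that:
\begin{enumerate}
\item[(i)] $U_n,F_n,\Xi_n$ are smooth, and $U_n,F_n,E_n$ vanish for $y\notin B_0$.
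\item[(ii)] $\partial_\sigma U_n+\mathcal LU_n=\dv(F_n+E_n)$ in the sense of distributions.
\item[(iii)] $|U_n-U|\le c/n$, $|\eps(U_n)|+|F_n|\le c$, $|\nabla\Xi_n|\le cn^2$ and $\|E_n\|_{L^{p_0'}}\le c/n$.
\item[(iv)] $\Xi_n=1$ where $F_n\ne0$, and $|\eps(U_n)|\le c/n$ where $\Xi_n>0$.
\item[(v)] At $\sigma=0$ and $\sigma=2\pi$, we have $U_n=U$, and $\Xi_n$ equals one fixed function independent of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose smooth $2\pi$-periodic functions $\alpha,\beta,\gamma$ with supports in $(0,\pi)+2\pi\mathbb Z$ such that $\alpha$ has mean value $1$, $0\le\beta\le1$, $\beta=1$ on $\supp\alpha$, and $\gamma=1$ on $\supp\beta$. Let $\alpha_1:=\alpha$ and $\alpha_2:=\alpha(\cdot-\pi)$, and define $\beta_i,\gamma_i$ in the same way. Put $\Lambda_i(\tau):=\int_0^\tau(\alpha_i-1)$, which is periodic. Let $\Gamma$ be smooth and $2\pi$-periodic with $\Gamma'=-1$ on $[0,\pi]$. Finally, let $\zeta\in C_0^\infty((O_1\cap O_2)\setminus\supp\Sigma_0)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $\supp\eps(U)$.

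We use the two laminations alternately in time. With sums over $i=1,2$, define
\begin{align*}
U_n&:=U+\frac1n\sum\Lambda_i(n\sigma)\dv\Sigma_i+\frac1{n^2}\sum\gamma_i(n\sigma)\Gamma(n^2s_i)a_i,\\
F_n&:=\Sigma_0+\sum\alpha_i(n\sigma)\alpha(n^2s_i)\Sigma_i,\\
\Xi_n&:=1-\zeta+\zeta\sum\beta_i(n\sigma)\beta(n^2s_i).
\end{align*}
For these fields, (i), (iii), (v) and the first half of (iv) are immediate. Furthermore,
\[
\eps(U_n)=\Big(1+\sum\gamma_i(n\sigma)\Gamma'(n^2s_i)\Big)\eps(U)+O(1/n).
\]
If $\Xi_n>0$ and $\eps(U)\ne0$, then $\beta_i(n\sigma)\beta(n^2s_i)>0$ for one index $i$, and the bracket vanishes. This proves (iv).

It remains to find $E_n$. Let $g_n:=\partial_\sigma U_n+\mathcal LU_n-\dv F_n$. Using Lemma~\ref{profile}, in particular $\Sigma_i\nabla s_i=0$, we compute
\[
g_n=\sum\alpha_i(n\sigma)\big(1-\alpha(n^2s_i)\big)\dv\Sigma_i+\frac1n\sum\gamma_i'(n\sigma)\Gamma(n^2s_i)a_i+\mathcal L(U_n-U).
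\]
Note that $\alpha(n^2s_i)-1=n^{-2}|\nabla s_i|^{-2}\nabla s_i\cdot\nabla(\Lambda_1(n^2s_i))$. Integration by parts in the first and the last term therefore gives
\[
\Big|\int g_n(\sigma)\cdot\varphi\,dy\Big|\le\frac cn\|\varphi\|_{W^{1,1}(B_0)}\qquad\text{for all smooth }\varphi.
\]
Since $g_n(\sigma)$ is equivariant, we may subtract a rigid motion from $\varphi$. By Korn's inequality, the right-hand side may then be replaced by $\frac cn\|\eps(\varphi)\|_{L^{p_0}(B_0)}$. The Hahn--Banach theorem in $L^{p_0}((0,2\pi)\times B_0)$ now yields a symmetric $E_n$, vanishing for $y\notin B_0$, with $\dv E_n=g_n$ and $\|E_n\|_{L^{p_0'}}\le c/n$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp})]
Assume $0\in\Omega$, and let $\sigma_0:=2\pi k_0$ with a large integer $k_0$. On $[2\pi k,2\pi(k+1)]$, $k\ge k_0$, we use the fields of Lemma~\ref{laminate} with $n=k^3$, shifted in $\sigma$. By (v), they combine to fields $\hat U,\hat F,\hat E,\Xi$ on $[\sigma_0,\infty)\times\R^d$ that satisfy (ii), and $\hat U,\Xi$ are continuous. For $k_0$ large, $|\nabla\Xi|\le\sigma^7$.

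\textbf{1. Parameters:} Define the following functions of $\sigma$:
\[
\ell:=e^{-\sigma}\sigma^{-7},\qquad\kappa:=\min\Big\{\omega(\ell),\frac{2\log\sigma}{K\sigma}\Big\},\qquad G:=e^{K\sigma},\qquad\mu:=G^\kappa.
\]
Then $1\le\mu\le\sigma^2$, and $\sigma^\kappa$ and $G^{\kappa^2}=\mu^\kappa$ are bounded. If $\kappa=\omega(\ell)$, the monotonicity of $r^{\omega(r)}$ gives
\[
\mu^{-1}=\sigma^{7K\kappa}\ell^{K\omega(\ell)}\le c\,e^{-K\sigma\omega(e^{-\sigma})}.
\]
Otherwise $\mu^{-1}=\sigma^{-2}$. Since \eqref{osgood} fails, it follows that
\begin{equation}\label{summable}
\int_{\sigma_0}^\infty\mu^{-1}\,d\sigma<\infty.
\end{equation}
We introduce the variables $(t,x)$ by
\[
\frac{dt}{d\sigma}=\mu^{-1}G^{-p_0}e^{d\sigma},\qquad t(\sigma_0)=0,\qquad x=e^{-\sigma}y.
\]
Then $dx\,dt=\mu^{-1}G^{-p_0}\,dy\,d\sigma$. Because $Kp_0\ge d$, the time $t_*:=t(\infty)$ is finite. For $k_0$ large, we have $t_*<T$, $\kappa<1$ and $e^{-\sigma_0}\overline{B_0}\subseteq\Omega$. For $t<t_*$ put
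\[
u:=e^{d\sigma/2}\hat U,\qquad F:=\mu G^{p_0-1}\hat F,\qquad E:=\mu G^{p_0-1}\hat E,\qquad p:=p_0(1+\kappa\Xi).
\]
For $t\ge t_*$ put $u:=0$, $F:=E:=0$ and $p:=p_0$. By (ii), $\partial_tu=\dv(F+E)$ for $t<t_*$.

\textbf{2. The exponent:} Since $\kappa$ is continuous and tends to $0$, $p$ is continuous on $\overline{Q_T}$. Clearly $p^-=p_0$. As $\omega$ is non-decreasing and $\omega(r)/r$ is non-increasing on $(0,\ell]$,
\begin{equation}\label{pmod}
|p(t,x)-p(t,x')|\le p_0\,\omega(\ell)\min\{1,|x-x'|/\ell\}\le p_0\,\omega(|x-x'|).
\end{equation}
Hence $p\in\mathcal P^\omega$.

\textbf{3. Integrability:} We have $\eps(u)=G\,\eps(\hat U)$. Where $\Xi=0$, this gives $|\eps(u)|^p\le cG^{p_0}$. Where $\Xi>0$, (iv) and $\mu\le ck^2$ give $|\eps(u)|\le cG/k^3\le cG^{1-\kappa}$. As $(1-\kappa)p\le p_0$, we again obtain $|\eps(u)|^p\le cG^{p_0}$.

Where $F\ne0$, we have $p=p_0(1+\kappa)$ and $|F|\le cG^{p_0-1+\kappa}$. Moreover,
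\[
(p_0-1+\kappa)p'=p_0\,\frac{p_0-1+p_0\kappa+\kappa^2}{p_0-1+p_0\kappa}\le p_0+p_0'\kappa^2.
\]
Thus $|F|^{p'}\le cG^{p_0}$. By \eqref{summable} and (iii),
\[
\rho_p(\eps(u))+\rho_{p'}(F)\le c\int_{\sigma_0}^\infty\mu^{-1}d\sigma<\infty,\qquad\int_{Q_T}|E|^{p_0'}\le\iint|\mu\hat E|^{p_0'}dy\,d\sigma\le c\sum_kk^{-p_0'}<\infty.
\]
Since $p'\le p_0'$, we conclude that $F+E\in L^{p'(\cdot,\cdot)}$.

\textbf{4. Conclusion:} Each $u(t)$ lies in $C_0^\infty(\Omega)^d$. As $t\uparrow t_*$,
\begin{equation}\label{conc}
\|u(t)\|_Y\to\|U\|_{L^2}>0,\qquad\|u(t)\|_{L^1}\to0.
\end{equation}
By the second limit, the equation $\partial_tu=\dv(F+E)$ holds on all of $Q_T$. So $u\in\W$, and $u$ solves the problem with
\[
F_0:=|\eps(u)|^{p-2}\eps(u)-F-E,\qquad u_0:=u(0).
\]
Let $v\in\W$ be any solution, and let $t_1<t_*$. On $(0,t_1)\times\Omega$ the exponent is Lipschitz in $x$, uniformly in $t$. So Proposition~\ref{ibp} applies on this cylinder, and the monotonicity of $\mathcal S$ gives $v=u$ on $[0,t_1]$. By \eqref{conc}, $v(t)$ has no limit in $Y$ as $t\uparrow t_*$.
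\end{proof}

\begin{rmk}\label{full}
The concentration in \eqref{conc} is an effect of the symmetric gradient. Test the equation for $u$ with $(|u|-k)_+u/|u|$, where $k\ge\|u_0\|_{L^\infty}$. This gives
\[
\frac12\int_\Omega(|u(t)|-k)_+^2\le\int_{\{|u|>k\}}|F+E||\nabla u|\qquad\text{for all }t<t_*.
\]
If $\nabla u$ belonged to $L^{p(\cdot,\cdot)}$, the functions $|u(t)|^2$ would be uniformly integrable, in contradiction to \eqref{conc}. In the example, the layers that carry the stress have almost no strain, but they rotate.
\end{rmk}

\begin{rmk}
Prescribe $p^->1$ with $p^-\ge\frac{2d}{d+2}$, and let $\omega$ now be the spatial modulus of $p$ itself. By Theorem~\ref{main} and \eqref{pmod}, the necessary and sufficient condition becomes
\[
\int_0^1r^{(d+2)\omega(r)/(2p^-)}\,\frac{dr}r=\infty.
\]
For prescribed $p^-<\frac{2d}{d+2}$ this condition is still sufficient, but we do not claim that it is necessary.
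\end{rmk}

\section{Application}\label{sec:app}

Finally, we solve \eqref{model}. Let $\mathcal Su:=\J(0,S(\cdot,\cdot,\eps(u)))$ and $\mathcal Bu:=\J(b(\cdot,\cdot,u),0)$.

\begin{prop}\label{appl}
Let $\Omega$ and $p$ be as in Theorem~\ref{main}. Assume (S) and (B) with $m:=\max\{2,\frac{d+2}dp\}-\delta$ for some $\delta\in(0,1)$, and put $q:=\max\{2,m\}$. If $\omega$ is logarithmic and $p^->\frac{2d}{d+2}$, then $\delta=0$ is also allowed. For all $u^*\in\X^*$ and $u_0\in Y$ there is $u\in\W\subseteq\Y^0$ with
\[
u'+\mathcal Su+\mathcal Bu=u^*,\qquad u(0)=u_0.
\]
\end{prop}

Even for $\log$-H\"older exponents this extends \cite[Section 9]{K20}, where $m=\max\{2,\min\{\frac{d+2}dp,p+2\}\}-\delta$ with $\delta>0$.

\begin{proof}
We check the assumptions of Theorem~\ref{main} for $\A:=\mathcal S+\mathcal B$. This operator is bounded, because $m\le q$.

\textbf{1. Bochner coercivity:} Let $u$ satisfy \eqref{energy}, and put $e(t):=\|u\chi_t\|_{\Y^\infty}^2+\rho_p(\eps(u)\chi_t)$. By Corollary~\ref{embed}, $\|u\chi_t\|_\X\le c(1+e(t))^\nu$ with $\nu:=1/\min\{2,p^-\}<1$. So (S), (B) and \eqref{energy} give
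\[
e(t)\le c(1+e(t))^\nu+c\int_0^te(s)\,ds.
\]
Young's and Gr\"onwall's inequalities bound $e(T)$, and hence $\|u\|_{\X\cap\Y^\infty}$.

\textbf{2. Bochner condition (M):} Let $u_n,u,\xi$ be as in the definition of this condition. Then $u_n\rightharpoonup u$ in $L^{p^-}(I,W_0^{1,p^-}(\Omega)^d)$, the sequence is bounded in $L^\infty(I,L^1(\Omega)^d)$, and $u_n(t)\rightharpoonup u(t)$ in $L^1(\Omega)^d$ for a.e.\ $t$. By \cite[Proposition 1]{LM}, these three properties imply $u_n\to u$ in $L^{p^-}(Q_T)^d$. Along a subsequence, $u_n\to u$ a.e., and therefore $\mathcal Bu_n\rightharpoonup\mathcal Bu$.

The negative parts of $b(\cdot,\cdot,u_n)\cdot u_n$ are uniformly integrable. For $\delta>0$, this follows from the growth condition and the bound in $L^{m+\delta/2}$ given by Corollary~\ref{embed}. For $\delta=0$, it follows from the sign condition and $m^->2$. So Fatou's lemma gives $\liminf\langle\mathcal Bu_n,u_n\rangle\ge\langle\mathcal Bu,u\rangle$. Hence
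\[
\mathcal Su_n\rightharpoonup\xi-\mathcal Bu,\qquad\limsup_{n\to\infty}\langle\mathcal Su_n,u_n\rangle\le\langle\xi-\mathcal Bu,u\rangle.
\]
As $\mathcal S$ is continuous and monotone, we obtain $\mathcal Su=\xi-\mathcal Bu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi, N. Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in: Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.
\bibitem{AZ10} Yu. A. Alkhutov, V. V. Zhikov, \emph{Existence theorems for solutions of parabolic equations with variable order of nonlinearity}, Proc. Steklov Inst. Math. 270 (2010), 15--26.
\bibitem{AZ14} Yu. A. Alkhutov, V. V. Zhikov, \emph{Existence and uniqueness theorems for solutions of parabolic equations with a variable nonlinearity exponent}, Sb. Math. 205 (2014), 307--318.
\bibitem{BGS} M. Bul\'i\v{c}ek, P. Gwiazda, J. Skrzeczkowski, \emph{Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function}, J. Differential Equations 290 (2021); arXiv:1911.10826.
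\bibitem{BGSW} M. Bul\'i\v{c}ek, P. Gwiazda, J. Skrzeczkowski, J. Wo\'znicki, \emph{Non-Newtonian fluids with discontinuous-in-time stress tensor}, J. Funct. Anal. 285 (2023); arXiv:2209.10695.
\bibitem{Cal} A. P. Calder\'on, \emph{Estimates for singular integral operators in terms of maximal functions}, Studia Math. 44 (1972), 563--582.
\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, \emph{Korn's second inequality and geometric rigidity with mixed growth conditions}, Calc. Var. Partial Differential Equations 50 (2014); arXiv:1203.1138.
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o, M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.
\bibitem{DNR} L. Diening, P. N\"agele, M. R\r{u}\v{z}i\v{c}ka, \emph{Monotone operator theory for unsteady problems in variable exponent spaces}, Complex Var. Elliptic Equ. 57 (2012), 1209--1231.
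\bibitem{Fan} K. Fan, \emph{A minimax inequality and applications}, in: Inequalities III, Academic Press, 1972, 103--113.
\bibitem{Haj} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.
\bibitem{K20} A. Kaltenbach, \emph{Pseudo-monotone operator theory for unsteady problems in variable exponent spaces}, arXiv:2012.09038.
\bibitem{K23} A. Kaltenbach, \emph{Pseudo-Monotone Operator Theory for Unsteady Problems with Variable Exponents}, Lecture Notes in Math. 2329, Springer, 2023.
\bibitem{KR} A. Kaltenbach, M. R\r{u}\v{z}i\v{c}ka, \emph{Variable exponent Bochner--Lebesgue spaces with symmetric gradient structure}, arXiv:2010.05745. Theorem numbers are as quoted in \cite{K20}.
\bibitem{LM} R. Landes, V. Mustonen, \emph{A strongly nonlinear parabolic initial boundary value problem}, Ark. Mat. 25 (1987), 29--40.
\bibitem{MC} G. W. Milton, A. V. Cherkaev, \emph{Which elasticity tensors are realizable?}, J. Eng. Mater. Technol. 117 (1995), 483--493.
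\bibitem{Roc} R. T. Rockafellar, \emph{On the maximality of sums of nonlinear monotone operators}, Trans. Amer. Math. Soc. 149 (1970), 75--88.
\bibitem{Zh} V. V. Zhikov, \emph{On density of smooth functions in Sobolev--Orlicz spaces}, J. Math. Sci. (N.Y.) 132 (2006), 285--294.
\end{thebibliography}

\end{document}
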